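\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Chiral Higgsinos with a Stable Proton and No Axion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gauged $U(1)'$ can forbid every mass term in the superpotential without
spoiling gauge coupling unification. We prove that family-universal models of
this kind have a massless scalar at tree level unless the singlets that break
$U(1)'$ carry at least seven different charges. If there are exactly seven, they
must be proportional to $1,-2,3,4,5,-6,-8$. We construct an anomaly-free model
that attains the bound. Its unbroken discrete gauge symmetry is proton hexality,
so R-parity is exact and the proton is absolutely stable. The model has thirteen
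singlets, a stable vacuum in which every new particle is massive, seesaw
neutrino masses, and renormalizable decays for the exotics. Its exotics change
the Standard Model beta functions by the smallest amount compatible with a
stable proton.
\end{abstract}

\section{Introduction}

In the Minimal Supersymmetric Standard Model (MSSM) no gauge symmetry protects
the Higgsino mass $\mu$, which must nevertheless lie near the scale of
supersymmetry breaking. A gauged $U(1)'$ ties the two scales together by
replacing $\mu$ with the vacuum expectation value (vev) of a Standard Model (SM)
singlet \cite{SY}. For this to be a solution, the fields that cancel the
anomalies must be chiral as well. Spectra that are chiral and preserve
unification were studied by Erler \cite{Erler} and by Morrissey and Wells
\cite{MW}. Arvanitaki \cite{Arv} gave such a model with an interacting sector of
21 singlets\footnote{The table in \cite{Arv} lists 22. The gravitational and
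cubic anomalies cancel when one of the two singlets of charge 4 is dropped, and
we use that spectrum for comparisons.} and an accidental R-parity.

Two problems remain in that model. The proton still decays through dimension-six
operators. More seriously, the renormalizable action has a spontaneously broken
global symmetry, which gives an axion with a TeV-scale decay constant
(Sec.~\ref{sec:uni}). Langacker, Paz and Yavin \cite{LPY} pointed out that such
axions are typical of unifying $U(1)'$ models and are experimentally excluded.
The singlet sectors they proposed as a cure allow bilinear terms, so they are
not chiral.

Here both problems are solved in a completely chiral theory with fewer singlets.
We first give the model and establish its vacuum and spectrum analytically. We
then prove that it is optimal in two respects: the number of different charges
that break $U(1)'$, and the contribution of the exotics to the running of the SM
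couplings. Finally we outline the experimental limits and the LHC signatures.

\section{A Chiral $U(1)'$ Standard Model}
\label{sec:model}

The $U(1)'$ charge is denoted by $X$ and is family universal. The exotics are
two pairs of down-type quarks $D'_i,D'^c_i$, one pair of charged leptons
$E',E'^c$, and a weak triplet $T$. Their charges are listed in
Tab.~\ref{tab:charges}. There are thirteen singlets,
\begin{align}
S_n:&\quad X=6n, & n&\in\Sigma_7\equiv\{1,-2,3,4,5,-6,-8\},\label{eq:S}\\
N_a:&\quad X=3a, & a&\in\{-3,-5,-7,11,-13,19\}.
\end{align}
The $S_n$ will get vevs, and the $N_a$ will be heavy neutrinos. All six
anomalies involving $X$ cancel, as shown in Tab.~\ref{tab:anom}. The singlet
entries follow from $\sum n=-3$, $\sum n^3=-519$, $\sum a=2$ and
$\sum a^3=5498$. The exotics form a real representation of the SM group and
contain no doublets, so they introduce no SM anomaly.

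\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|r||c|c|r|}
\hline
Field & $SU(3)\times SU(2)\times U(1)_Y$ & $X$ &
Field & $SU(3)\times SU(2)\times U(1)_Y$ & $X$\\
\hline\hline
$Q$   & $(\mathbf 3,\mathbf 2,\frac16)$        & $3$   &
$D'_1$   & $(\mathbf 3,\mathbf 1,-\frac13)$      & $-10$\\
$U^c$ & $(\bar{\mathbf 3},\mathbf 1,-\frac23)$ & $-1$  &
$D'^c_1$ & $(\bar{\mathbf 3},\mathbf 1,\frac13)$ & $-14$\\
$D^c$ & $(\bar{\mathbf 3},\mathbf 1,\frac13)$  & $13$  &
$D'_2$   & $(\mathbf 3,\mathbf 1,-\frac13)$      & $-4$\\
$L$   & $(\mathbf 1,\mathbf 2,-\frac12)$       & $17$  &
$D'^c_2$ & $(\bar{\mathbf 3},\mathbf 1,\frac13)$ & $-26$\\
$E^c$ & $(\mathbf 1,\mathbf 1,1)$              & $-1$  &
$E'$     & $(\mathbf 1,\mathbf 1,-1)$            & $-17$\\
$H_u$ & $(\mathbf 1,\mathbf 2,\frac12)$        & $-2$  &
$E'^c$   & $(\mathbf 1,\mathbf 1,1)$             & $11$\\
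$H_d$ & $(\mathbf 1,\mathbf 2,-\frac12)$       & $-16$ &
$T$      & $(\mathbf 1,\mathbf 3,0)$             & $-15$\\
\hline
\end{tabular}
\caption{Charges of the MSSM fields (left) and of the exotics (right).}
\label{tab:charges}
\end{table}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||r|r|r|r|r|r|r|}
\hline
 & 3 families & $H_u,H_d$ & $D',D'^c$ & $E',E'^c$ & $T$ & $S_n$ & $N_a$\\
\hline\hline
$SU(3)^2X$ & $54$    & $0$     & $-54$    & $0$     & $0$      & $0$ & $0$\\
$SU(2)^2X$ & $78$    & $-18$   & $0$      & $0$     & $-60$    & $0$ & $0$\\
$\Tr Y^2X$ & $33$    & $-9$    & $-18$    & $-6$    & $0$      & $0$ & $0$\\
$\Tr YX^2$ & $-336$  & $-252$  & $756$    & $-168$  & $0$      & $0$ & $0$\\
$\Tr X$    & $261$   & $-36$   & $-162$   & $-6$    & $-45$    & $-18$ & $6$\\
$\Tr X^3$  & $49725$ & $-8208$ & $-64152$ & $-3582$ & $-10125$ & $-112104$ & $148446$\\
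\hline
\end{tabular}
\caption{Contributions to the anomalies. Every row sums to zero. In the first
two rows a fundamental has weight one.}
\label{tab:anom}
\end{table}

No linear or bilinear term is gauge invariant. With independent couplings
understood, the most general renormalizable superpotential is
$W=W_{\rm Yuk}+W_S+W_N+W_{\rm ex}$, where
\begin{align}
W_{\rm Yuk}={}& QU^cH_u+QD^cH_d+LE^cH_d+LH_uN_{-5}+LTH_u,\\
W_S={}& S_1^2S_{-2}+S_{-2}^2S_4+S_4^2S_{-8}+S_3^2S_{-6}
       +S_3S_5S_{-8}+S_1S_5S_{-6}+S_3H_uH_d,\label{eq:WS}\\
W_N={}& S_5N_{-5}^2+S_3N_{-3}^2+S_{-6}N_{19}N_{-7}+S_1N_{11}N_{-13}\nonumber\\
      &+S_4N_{-5}N_{-3}+S_{-8}N_{-3}N_{19}+S_5N_{-3}N_{-7}+S_{-2}N_{-7}N_{11},
      \label{eq:WN}\\
W_{\rm ex}={}& S_4D'_1D'^c_1+S_5D'_2D'^c_2+S_1E'E'^c+S_5T^2\nonumber\\
      &+S_3D'_2D'^c_1+S_3E'E^c+N_{-3}D'_2D^c+D'_1U^cE'^c.\label{eq:Wex}
\end{align}
No symmetry other than the gauge symmetry has been imposed.

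\subsection{Symmetry Breaking}

We show that ordinary soft terms give all the $S_n$ and both Higgs doublets
vevs, with no massless physical scalar and no deeper minimum at tree level. The
method is to choose the vevs first and complete the potential to a sum of
non-negative terms.

Let $\phi_i$ stand for the $S_n$, $H_u$ and $H_d$, and $\chi_b$ for all other
scalars. Rephase the fields so that the seven couplings in (\ref{eq:WS}) are
positive on the neutral components. Pick any vevs $v_i>0$ for these components,
with $v_u\geq v_d$, and set $\chi_b=0$. Let $w_1,\dots,w_7>0$ be the values of
the terms of (\ref{eq:WS}) at this point, in the order written. If $e_{ti}$ is
the power of $\phi_i$ in term $t$, define
\begin{equation}
d_i=\sum_t w_te_{ti},\qquad M_{ij}=\sum_t w_te_{ti}e_{tj},\qquad A_i=d_i/v_i^2 .
\end{equation}
Write $D_X$, $D_Y$ and $\vec D$ for the scalar bilinears in the $U(1)'$,
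$U(1)_Y$ and $SU(2)$ D terms. Let $\xi_X$, $\xi_Y$ and
$\xi=\frac12(v_u^2-v_d^2)$ be the values of $D_X$, $D_Y$ and $|\vec D|$ at the
chosen point. Consider
\begin{align}
V={}&\sum_i\Big|\frac{\partial W}{\partial\phi_i}-A_i\phi_i^*\Big|^2
 +\sum_b\Big(\Big|\frac{\partial W}{\partial\chi_b}\Big|^2+m^2|\chi_b|^2\Big)
 +V_D^{SU(3)}\nonumber\\
 &+\frac{g'^2}{2}(D_X-\xi_X)^2+\frac{g_Y^2}{2}(D_Y-\xi_Y)^2
 +\frac{g_2^2}{2}\big(|\vec D|^2-2\xi\Delta+\xi^2\big),\label{eq:V}
\end{align}
where $m^2>0$ and $\Delta=\frac12(|H_u|^2-|H_d|^2)-\sum_b|\chi_b|^2$. When the
squares are expanded, $V$ is the supersymmetric potential plus soft masses,
holomorphic A terms and a constant. Kinetic mixing would replace the two abelian
squares by another positive quadratic form, which does not affect the argument.

No field has isospin above one, so the triangle inequality gives
$|\vec D|\geq\Delta$. The last bracket is therefore at least
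$(|\vec D|-\xi)^2$. Every term in (\ref{eq:V}) is thus non-negative, and every
term vanishes at the chosen point. That point is a global minimum. In
particular, no charge or color breaking vacuum lies below it.

A massless fluctuation must be a zero mode of each term separately. The $m^2$
term removes the $\chi_b$. The last bracket then equals
$(\Delta-\xi)^2+|H_u^\dagger H_d|^2$, which makes the physical charged Higgs
massive. For the neutral fields put $\phi_i=v_ie^{\rho_i+i\theta_i}$. The first
sum in (\ref{eq:V}) vanishes to quadratic order only if
\begin{equation}
M\theta=0,\qquad (M-2\,{\rm diag}\,d)\,\rho=0 .\label{eq:zero}
\end{equation}
Since $\theta^TM\theta=\sum_tw_t(\sum_ie_{ti}\theta_i)^2$, the first equation
says that every term of (\ref{eq:WS}) is invariant. The first five terms give
\[
\theta_{-2}=-2\theta_1,\quad \theta_4=4\theta_1,\quad \theta_{-8}=-8\theta_1,
\quad\theta_{-6}=-2\theta_3,\quad \theta_5=8\theta_1-\theta_3 .
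\]
The sixth then gives $\theta_3=3\theta_1$, so $\theta_n=n\theta_1$. The seventh
fixes $\theta_u+\theta_d$. The two remaining modes are eaten by the $Z$ and the
$Z'$, and there is no axion.

In the second equation of (\ref{eq:zero}), the two Higgs rows give
$\rho_u=\rho_d$ and $\rho_3=0$. The rows for $n=1,-2,4,-8,5,-6$ then form a
closed system with matrix
\begin{equation}
\begin{pmatrix}
-w_6&2w_1&0&0&w_6&w_6\\
2w_1&-w_1&2w_2&0&0&0\\
0&2w_2&-w_2&2w_3&0&0\\
0&0&2w_3&-w_3-w_5&w_5&0\\
w_6&0&0&w_5&-w_5-w_6&w_6\\
w_6&0&0&0&w_6&-w_4-w_6
\end{pmatrix}.
\end{equation}
The determinant is a polynomial that equals $16w_1^2w_3^2w_4w_5$ at
$w_2=w_6=0$, so it is nonzero for generic positive $w_t$. These six $\rho_n$
therefore vanish, and the $S_3$ row gives $\rho_u=\rho_d=0$.

All physical scalars thus have positive mass squared. By the implicit function
theorem the vacuum survives, at least as a local minimum, under any small change
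of the couplings and soft terms. The $\chi_b$ stay at zero because no allowed
term is linear in them. The vacuum therefore exists in an open region of
parameter space.

\subsubsection*{Fermion Masses}

The Higgsinos get their mass from $\langle S_3\rangle$, and the exotics from
the first line of (\ref{eq:Wex}). Neglecting electroweak breaking, the
superpotential mass matrix of the seven $S_n$ fermions is
$(M-{\rm diag}\,d)_{ij}/v_iv_j$ with $w_7=0$. At $w_2=w_5=0$ we have
$\det(M-{\rm diag}\,d)=-32w_1^2w_3^2w_4w_6^2$, so this matrix is generically
nonsingular. It stays nonsingular when the $U(1)'$ gaugino is included, except
at one value of the gaugino mass.

The first line of (\ref{eq:WN}) alone gives an invertible matrix $M_N$ with
$(M_N^{-1})_{-5,-5}\neq0$, so both properties hold generically. Integrating out
the $N_a$ and $T$ gives a mixed type I and type III seesaw \cite{BS},
\begin{equation}
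(m_\nu)_{\ell\ell'}=-v_u^2\Big[(M_N^{-1})_{-5,-5}\,y_\ell y_{\ell'}
+\frac{y'_\ell y'_{\ell'}}{M_T}\Big],
\end{equation}
where $y$ and $y'$ couple $\nu H_u^0$ to $N_{-5}$ and $T^0$. This is a general
symmetric matrix of rank two. It can accommodate the oscillation data, and the
lightest neutrino is massless at tree level. For TeV masses one needs
$y,y'\sim10^{-6}$.

\subsubsection*{R-parity and Proton Stability}

The gauge transformation
\begin{equation}
h=\exp\big[2\pi i\,(X+4Y)/6\big]
\end{equation}
leaves $H_u$, $H_d$ and every $S_n$ invariant, so it is unbroken. Since $12Y$ is
even, $h^9=(-1)^X$. Quarks and leptons have odd $X$ and the Higgs doublets have
even $X$. Hence $h^9$ is matter parity, and the lightest supersymmetric particle
(LSP) is exactly stable.

On $(Q,U^c,D^c,L,E^c)$ the values of $(X+4Y)/6$ are
$(\frac{11}{18},-\frac{11}{18},\frac{43}{18},\frac52,\frac12)$. Assign baryon
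number $B=\frac13$ to the $D'_i$, $B=-\frac13$ to the $D'^c_i$, and $B=0$ to the
other new fields. Then $h^2=\exp(22\pi iB/3)$ on every field, and any process
obeys
\begin{equation}
\Delta B=0 \pmod 3 .
\end{equation}
This is the selection rule of baryon triality \cite{IR}, which combines with
matter parity to form proton hexality \cite{DLT}. It forbids proton decay and
neutron--antineutron oscillation through operators of any dimension.

\section{The Cost of Gauge Coupling Unification}
\label{sec:uni}

The exotics shift the one-loop coefficients of $SU(3)$, $SU(2)$ and
GUT-normalized hypercharge by $2$, $2$ and $\frac35(\frac43+2)=2$. Up to
threshold corrections the couplings meet at the usual scale, with
$\alpha_{GUT}^{-1}\approx25-2\cdot29/2\pi\approx16$. As in \cite{Arv}, their
equality can be explained by breaking
$SU(5)\times SU(3)\times SU(2)\times U(1)$ to the diagonal subgroup \cite{dec}.
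Here the quarks and leptons must be assigned to the $SU(3)\times SU(2)\times
U(1)$ factor, because no admixture of hypercharge makes $X$ equal on $Q$, $U^c$
and $E^c$.

Unification is also what forces the singlet sector to be large. Consider any
renormalizable $U(1)'$ extension of the MSSM, with ordinary soft terms, such
that:
\begin{enumerate}
\item[(i)] The charges are family universal, the MSSM Yukawa couplings are
allowed, and $\mu$ comes from the vev of a singlet of charge $s$.
\item[(ii)] No linear or bilinear superpotential term is gauge invariant.
\item[(iii)] Each exotic is a conjugate pair or a real multiplet of the SM
group, and gets its mass from a cubic coupling to a singlet vev. Electric
charges are quantized as in $SU(5)$.
\item[(iv)] The exotics shift the three one-loop coefficients by the same
amount $k$.
\item[(v)] Only singlets, $H_u$ and $H_d$ have vevs.
\end{enumerate}
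Let $\Sigma$ be the set of distinct charges of the singlets that either have a
vev or couple in $W$ to two fields with vevs. Singlets of the second kind
receive tadpoles, so without tuning they have vevs too.

\begin{theorem}
In any model satisfying (i)--(v):
\begin{enumerate}
\item[(a)] If no physical scalar is massless at tree level, then
$|\Sigma|\geq7$. If also $|\Sigma|=7$, then $\Sigma$ is proportional to the set
$\Sigma_7$ of Eq.~(\ref{eq:S}).
\item[(b)] If gauge invariance forbids the proton decay operator
$QQU^{c\dagger}E^{c\dagger}$ in the K\"ahler potential, then $k\geq2$.
\end{enumerate}
The model of Sec.~\ref{sec:model} attains both bounds.
\end{theorem}

The proof takes the next three subsections.

\subsection{Accidental Symmetries}

By (ii), the elements of $\Sigma$ are nonzero and have distinct moduli. We call
such a set \emph{chiral}. A \emph{relation} is a triple of elements, with
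repetition allowed, that sums to zero. A set is \emph{rigid} if every real
function $\theta(x)$ on it that sums to zero over each relation is proportional
to $x$. Equivalently, the relations have rank $|\Sigma|-1$ as linear equations.

Take any such $\theta$. Rotate each singlet of charge $x\in\Sigma$ by
$e^{i\alpha\theta(x)}$, and $H_d$ by $e^{-i\alpha\theta(s)}$. A monomial of $W$
contributes to the vacuum energy only if at least two of its factors have vevs.
If the third factor is a singlet, $H_u$ or $H_d$, the monomial is invariant.
Otherwise the third factor has no vev, and gauge invariance fixes the charges of
the other two, so its F term only changes by a phase. The D terms and soft
masses are invariant too. The energy is therefore independent of $\alpha$.

This flat direction is a gauge direction only if $\theta(x)\propto x$ for the
singlets with vevs, which implies the same on all of $\Sigma$. The hypothesis of
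(a) thus requires $\Sigma$ to be rigid, as in the counting of \cite{LPY}. A
rigid set is fixed up to scale by equations with integer coefficients, so it can
be normalized to integers with no common factor.

\subsection{Anomaly Sum Rules}

Let exotic $j$ get its mass from a singlet of charge $s_j\in\Sigma$, so that its
average $U(1)'$ charge is $-s_j/2$. Let $b_{3j}$ and $b_{2j}$ be its total
Dynkin indices, with $\frac12$ for a fundamental, and let $b_{Yj}=\Tr_jY^2$. Put
$p=3X_Q+X_L$. By (i), the MSSM fields contribute $\frac32s$, $\frac12(3p-s)$ and
$\frac12(7s-3p)$ to the $SU(3)^2X$, $SU(2)^2X$ and $Y^2X$ anomalies. Hence
\begin{equation}
\sum_jb_{3j}s_j=3s,\qquad \sum_jb_{2j}s_j=3p-s,\qquad \sum_jb_{Yj}s_j=7s-3p .
\label{eq:mixed}
\end{equation}
Condition (iv) reads $\sum b_{3j}=\sum b_{2j}=\frac35\sum b_{Yj}=k$. In terms of
$c_j=\frac12(b_{2j}+b_{Yj})-\frac13b_{3j}$ we obtain
\begin{equation}
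\sum_jb_{3j}s_j=3s,\qquad \sum_jc_js_j=2s,\qquad \sum_jb_{3j}=\sum_jc_j=k .
\label{eq:sum}
\end{equation}

The numbers $4b_{3j}$ and $4c_j$ are integers. The first is the trace of the
square of the color generator ${\rm diag}(1,-1,0)$. For the second, let
$\lambda$ be the color generator ${\rm diag}(-\frac13,-\frac13,\frac23)$. Charge
quantization means that $Q_{\rm em}-\lambda$ has integer eigenvalues, and
$\Tr_j(Q_{\rm em}-\lambda)^2=b_{2j}+b_{Yj}+\frac43b_{3j}=2c_j+2b_{3j}$.

Suppose that all elements of $\Sigma$ were congruent modulo 3. They have no
common factor, so $s_j\equiv s\not\equiv0$. The first equation in (\ref{eq:sum})
would give $4k\equiv12\equiv0$, and the second $4k\equiv8\equiv2$. This is a
contradiction, so \emph{the elements of $\Sigma$ are not all congruent modulo
3}.

The same sum rules prove (b). Since $s\neq0$ there is a colored exotic. If $k<2$
it must be a single pair of color triplets that are weak singlets, so $k=1$. The
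only exotic with weak isospin is then one pair of doublets. By charge
quantization these two pairs contribute at least $\frac23+1=\frac53$ to
$\sum b_{Yj}$. Equality is required, so the exotics are exactly a
$\mathbf5+\bar{\mathbf5}$. For these $c_j=b_{2j}$, and
(\ref{eq:mixed}) and (\ref{eq:sum}) give $p=s$, a relation found in
\cite{Erler}. The operator $QQU^{c\dagger}E^{c\dagger}$ has charge $p-s$, so it
is allowed. This proves (b).

\subsection{Seven Charges}

Part (a) now follows from a statement about integers.

\begin{lemma}
A rigid chiral set of at most seven integers, with no common factor and not all
congruent modulo 3, equals $\pm\Sigma_7$.
\end{lemma}

\begin{proof}
It suffices to treat seven elements. A smaller set can be enlarged, keeping all
the hypotheses, by repeatedly adjoining $-2$ times its element of largest
modulus. The result has its two largest moduli in the ratio $2:1$, which is
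false for $\Sigma_7$.

We need the rigid chiral sets with two, three and four elements:
\begin{equation}
z\{1,-2\},\qquad z\{1,-2,4\},\qquad z\{1,-2,4,-8\},\qquad z\{1,-2,4,-5\}.
\label{eq:small}
\end{equation}
To see that these are all, note that a relation is either a doubling
$(x,x,-2x)$ or a triangle of three distinct elements, and that two relations
cannot share two distinct elements. Doublings alone give the first three sets. A
triangle in a three-element set excludes any second relation. A four-element set
has at most one triangle. If it has one, it needs two doublings that both
involve the fourth element, and this gives the last set.

Now split the seven elements into residue classes modulo 3. A relation is either
\emph{internal} to a class or \emph{mixed}, with one element from each class.
There must be a mixed relation, or the classes could be rescaled separately. So
all three classes are nonempty. At least two of them have internal relations.
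Otherwise $\theta=+1,-1$ on two classes without internal relations, and
$\theta=0$ on the third, would violate rigidity. The classes
$\mathcal A,\mathcal B,\mathcal C$ therefore have sizes $(1,2,4)$, $(1,3,3)$ or
$(2,2,3)$.

The total rank must be six. The internal relations of a class of size $r$ have
rank at most $r-1$, with equality only if the class is itself rigid. We say
there is a \emph{clash} if an element vanishes or if elements of different
classes have equal moduli. Clashes are forbidden. We also use the following
fact. Sums of three elements of $\{1,-2,4\}$, not all equal, take the values
$-3,0,3,6,9$. Hence
\begin{equation}
\text{a relation within }\{-t-u,\,-t+2u,\,-t-4u\}
\text{ implies }t/u\in\{1,0,-1,-2,-3\}.\label{eq:shift}
\end{equation}

\emph{Sizes $(1,2,4)$.} Here $\mathcal A=\{x\}$ and $\mathcal B=\{y,-2y\}$, and
there are at most two mixed relations. Rank six needs both of them, and needs
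$\mathcal C$ to be rigid. Write them as $x+y+\alpha z=0$ and $x-2y+\beta z=0$,
with $\alpha,\beta$ taken from one of the last two sets in (\ref{eq:small}).
Then
\[
y=\tfrac13(\beta-\alpha)z,\qquad x=-\tfrac13(2\alpha+\beta)z .
\]
The possible values of $|\beta-\alpha|$ are $3,6,9,12$, and all but $9$ make $y$
clash. The choices $(\alpha,\beta)=(1,-8)$, $(4,-5)$, $(-5,4)$ give $x=2z$,
$-z$, $2z$, which clash. The remaining choice $(-8,1)$ gives $x=5z$ and $y=3z$.
This is the set $z\Sigma_7$.

\emph{Sizes $(1,3,3)$.} Let $\mathcal A=\{x\}$. There are at most three mixed
relations, so one of the other classes is rigid, say
$\mathcal C=z\{1,-2,4\}$. If $\mathcal B=y\{1,-2,4\}$ is also rigid, there are
at least two mixed relations. Their difference gives
$|y/z|\in\{\frac12,1,2\}$, a clash. If $\mathcal B$ is not rigid, there are
three mixed relations and $\mathcal B=-x-\mathcal C$. Since $\mathcal B$ has an
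internal relation, (\ref{eq:shift}) makes $x$ clash unless $x=-3z$. But then
$-z\in\mathcal B$, again a clash.

\emph{Sizes $(2,2,3)$.} We may take $\mathcal A=\{x,-2x\}$. There are at most
four mixed relations.

Suppose first that $\mathcal B$ has no internal relation. At least three mixed
relations are needed. Two of them share an element of $\mathcal B$, so $3x$ is a
difference of elements of $\mathcal C$. This is a clash if $\mathcal C$ is
rigid. Hence all four mixed relations hold and $\mathcal C$ has an internal
relation. The four sums from $\mathcal A+\mathcal B$ can take only three values,
so $\mathcal B=\{y,y+3x\}$ and $\mathcal C=\{-y-x,-y+2x,-y-4x\}$. By
(\ref{eq:shift}), either $y$ clashes or $y+3x=0$.

Suppose finally that $\mathcal B=\{y,-2y\}$. Each mixed relation uses one of the
four distinct numbers
\[
z_{\epsilon\eta}=(3\epsilon-1)x+(3\eta-1)y,\qquad \epsilon,\eta\in\{0,1\}.
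\]
A relation among these has the form $\alpha x+\beta y=0$ with
$\alpha,\beta\in\{-1,0,1,2\}$. It is either an identity in $x,y$ or a clash. If
three of them lie in $\mathcal C$, all relations are therefore identities. Then
$x$ and $y$ can be varied independently, and the set is not rigid.

So exactly two of them lie in $\mathcal C$, and $\mathcal C$ is rigid. Their
ratio is $-2$ or $4$, and by rigidity this condition is not an identity in
$x,y$. Ratio $-2$ is a relation of the kind just excluded. Ratio $4$, say
$z_{\epsilon'\eta'}=4z_{\epsilon\eta}$, means
\[
(1+\epsilon'-4\epsilon)\,x+(1+\eta'-4\eta)\,y=0,\qquad
\mathcal C=z_{\epsilon\eta}\{1,-2,4\}.
\]
Both coefficients lie in $\{1,2,-2,-3\}$. To avoid a clash between $\mathcal A$
and $\mathcal B$, exactly one must be $-3$. By symmetry let it be the first, so
$\epsilon=1$. For second coefficient $1$, $2$, $-2$ one finds
$z_{\epsilon\eta}=-x$, $x/2$, $-x$. In each case $-x\in\mathcal C$, a clash.
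\end{proof}

This completes the proof of the theorem. Note that a single
$\mathbf5+\bar{\mathbf5}$ requires $s,2s\in\Sigma$ by (\ref{eq:sum}). No such
pair occurs in $\Sigma_7$, so that choice of exotics needs at least eight
charges.

The model of \cite{Arv} has five, $\Sigma=\{4,8,12,-2,-6\}$. In the notation of
that paper, its superpotential is invariant under the global $U(1)$ with charges
\[
(S_{-6},N_{12},N_8,S_3,L',L'^c,D',D'^c)\sim(2,-4,-2,-1,1,1,2,2)
\]
and all other fields neutral. This symmetry has a color anomaly and is broken by
the singlet vevs, which gives the axion mentioned in the introduction. In other
models the scalar found in (a) could get a mass from loops of fields without
vevs. The theorem does not address that possibility.

\section{Experimental Limits}

\subsection{Cosmological Limits}

The model has no new light state. To look for unwanted relics, consider a
rephasing that preserves $W$ and leaves the $S_n$, $H_u$ and $H_d$ fixed. The
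term $S_5N_{-5}^2$ allows only a sign for $N_{-5}$. The other couplings pass
this sign to all the $N_a$ and to $L$, $T$, $E^c$, $E'$ and $E'^c$. The quarks
can rotate by baryon number. The terms $N_{-3}D'_2D^c$ and $S_3D'_2D'^c_1$,
together with the mass terms, then fix the phases of the colored exotics.

The only such symmetries are therefore baryon number and matter parity, and no
new particle except the LSP is protected. As an estimate, a two-body decay of a
3~TeV state through a coupling of $10^{-6}$ takes about $10^{-14}$~s. The
colored exotics of \cite{Arv} instead decay through dimension-five operators and
live for $1$--$1000$~s, into the era of nucleosynthesis.

Like every cubic superpotential, $W$ has an accidental $Z_3$ whose breaking can
create domain walls. Gauge-invariant operators such as
$S_1S_{-2}^2S_3/M_{GUT}$ violate it and split the vacua. This is the remedy
used in \cite{Arv}, following \cite{ASW}.

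\subsection{Particle Physics Limits}

The colored exotics have even matter parity and cannot mix with quarks, so the
$Z'$ couplings to quarks are flavor diagonal. The term $S_3E'E^c$ and the last
two terms of (\ref{eq:Wex}) can violate flavor. None of them is needed for the
vacuum or for the heavy masses, so they may be small.

Dilepton searches exclude benchmark $Z'$ bosons below about 4.5--5~TeV
\cite{ATLAS}. Here $M_{Z'}^2\simeq72g'^2\sum_nn^2v_n^2$. For equal singlet vevs
and the largest perturbative coupling found below, $M_{Z'}\approx1.2\,v_n$. The
construction (\ref{eq:V}) works for any vevs, so the new states can be placed
above such limits, at the price of the usual tuning of the weak scale.

\section{LHC Signatures}

\subsection{$Z'$ Physics}

Summing over chiral multiplets gives $\Tr X^2=20184$, $\Tr XY=16$ and
$\Tr Y^2=\frac{43}3$. As in \cite{Arv}, we take the $Z'$ to couple to the charge
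orthogonal to hypercharge. This is $X'=X-\frac{48}{43}Y$, with
$\Tr X'^2\simeq20166$ and
\begin{equation}
X'(Q,U^c,D^c,L,E^c)=\tfrac1{43}\,(121,-11,543,755,-91).
\end{equation}
The absence of a one-loop Landau pole below the GUT scale requires
\begin{equation}
g'^2\,\Tr X'^2\leq\frac{8\pi^2}{\ln(M_{GUT}/M_{Z'})}\approx2.7,
\end{equation}
or $g'\lesssim0.0116$.

The dilepton signal is diluted by decays to new states, as emphasized in
\cite{Arv}. In the limit where all of them are light,
\begin{equation}
\frac{\Gamma_{Z'}}{M_{Z'}}=\frac{g'^2\,\Tr X'^2}{16\pi},\qquad
B_{ee}=\frac{2\,(X_L'^2+X_{E^c}'^2)}{3\,\Tr X'^2}.
\end{equation}
This gives $B_{ee}=1.03\%$. The model of \cite{Arv} has unit quark and lepton
charges and $\Tr X'^2=966$, which gives $0.14\%$.

In the narrow-width approximation the dilepton cross-section is a positive
combination of the two quantities $c_q=g'^2(X_Q'^2+X_{q^c}'^2)B_{ee}$, $q=u,d$,
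with model-independent weights \cite{CDDT}. At equal mass and width the two
models have equal $g'^2\Tr X'^2$, and
\begin{equation}
\frac{c_u}{c_u\text{ of \cite{Arv}}}\simeq1.4,\qquad
\frac{c_d}{c_d\text{ of \cite{Arv}}}\simeq30 .
\end{equation}
In this limit the signal is larger by a factor between 1.4 and 30 over the same
background, for any parton distributions.

\subsection{Exotics and Singlets}

The scalar colored exotics are leptoquarks. They are pair produced by QCD and
decay to a quark and an ordinary or heavy lepton. The triplet fermions decay to
a lepton and a $W$, $Z$ or Higgs boson, and $E'$ behaves as a vector-like
lepton. The $N_a$ multiplets carry a third of $\Tr X'^2$. If they are light
enough, the $Z'$ is a source of heavy Majorana neutrino pairs and hence of
same-sign dileptons.

\section{Conclusion}

A single anomaly-free $U(1)'$ can forbid all supersymmetric masses, preserve
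unification, and make both the proton and the LSP exactly stable, without
leaving an axion or any other new light particle. Under assumptions (i)--(v),
achieving this at tree level takes at least seven symmetry-breaking charges and
$k\geq2$. The model presented here has exactly these values.

The use of a gauged $U(1)$ to protect the proton goes back to Weinberg
\cite{Weinberg}. The linear anomaly conditions, and their integrality
properties, were analyzed by Erler \cite{Erler}, whose list of unifying spectra
includes our SM representations. With two singlet vevs that spectrum has $p=s$
and allows proton decay. Ours has $p/s=13/9$, which is possible because more
singlets supply the masses. The sorting of singlet charges modulo 3 is due to
\cite{LPY}, where it was observed that incongruent charges make accidental
symmetries hard to break. That paper gives a rigid set of six charges, but it
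contains two opposite pairs. We have shown that incongruent charges are
unavoidable, and found the sharp bound for chiral sets.

Baryon triality was obtained from a $U(1)'$ that forbids $\mu$ in
\cite{LLM,HPT}, and its combination with matter parity was discussed in
\cite{HLL}. Those constructions do not require unification. Family-dependent
charges offer other routes to a chiral spectrum \cite{FK} or to an exactly
stable proton \cite{LM}, and lie outside our theorem. We know of no earlier
model that combines all the properties listed above.

We have not shown that thirteen is the smallest total number of singlets. The
soft terms were chosen rather than derived from a mediation mechanism. The
loop-corrected Higgs mass, the relic abundance of the LSP and the detector-level
LHC reach remain to be computed.

\end{document}
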